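\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\z}{\text{--}}

\begin{document}

\title[A short proof of the degree bound by the reduction number]{A short proof of the degree bound\\ by the reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Cuong and Kwak: a projective subscheme of codimension $e$ and reduction number $r$ has degree at most $\binom{e+r}{r}$, with equality exactly when it is arithmetically Cohen-Macaulay with an $(r+1)$-linear resolution. The difference between the bound and the degree is the rank of a torsion-free module of equations, and the theorem is read off from the vanishing of this module. We also recover their Betti tables for almost maximal degree without Gr\"obner bases, and for unmixed subschemes in place of varieties.
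\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an infinite field of any characteristic and let $S_0=k[x_0,\ldots,x_{n+e}]$, where $e\geq 1$. We consider a non-degenerate closed subscheme $X\subset\bP^{n+e}$ of dimension $n$, with saturated ideal $I_X$ and coordinate ring $R=S_0/I_X$. Its reduction number is the least $r\geq1$ for which some $n+1$ linear forms generate an ideal of $R$ containing $R_{r+1}$. We write $\beta_{i,j}=\dim_k\Tor_i^{S_0}(R,k)_{i+j}$ for its graded Betti numbers.

Ahn and Kwak \cite{AK15} showed, in characteristic zero, that an algebraic set with property $N_{3,e}$ has degree at most $\binom{e+2}{2}$, and they determined the extremal cases. Cuong and Kwak then found the general statement, which is the main theorem of \cite{CK20}.

\begin{theorem}[{\cite[Theorem 1.1]{CK20}}]\label{main}
If $X\subset\bP^{n+e}$ is a non-degenerate closed subscheme with dimension $n$ and reduction number $r$, then
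$$\deg(X)\leq\binom{e+r}{r}.$$
Equality holds if and only if $X$ is arithmetically Cohen-Macaulay and has an $(r+1)$-linear minimal free resolution.
\end{theorem}

The proof in \cite{CK20} passes through the initial ideal of $I_X$. It calls on the Cohen-Macaulay criterion of Bermejo-Gimenez \cite{BG01}, on Trung's comparison of reduction number and regularity \cite{T87}, and on a degree formula of Eisenbud-Goto \cite{EG84}. The shortest earlier argument we know is one that Huneke and Watanabe gave for $F$-rational rings \cite[proof of Theorem 3.1 and Remark 4.2(3)]{HW}; it carries over to the inequality and the ``only if'' part. It quotes two results: the multiplicity is at most the colength of a minimal reduction, with equality only for Cohen-Macaulay rings; and powers of the maximal ideal of a polynomial ring have linear resolutions.

Our proof needs none of these results. As in \cite{AK15, CK20}, we generate $R$ over a Noether normalization $S$ by the monomials of degree at most $r$ in the other $e$ variables. The simplification is to keep all these monomials, whether or not they are minimal generators, and to regard the free $S$-module $F$ on them as a subspace of $S_0$. The module of relations is then $K=I_X\cap F$, and
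$$\deg(X)=\binom{e+r}{r}-\rank_S K.$$
So the degree is maximal exactly when $K=0$. This one condition says both that $R$ is free over $S$ and that $X$ lies on no hypersurface of degree at most $r$.

The other results stated in the introduction of \cite{CK20} also have short proofs in this setting. Put
$$b_i=\binom{e+r}{i+r}\binom{i+r-1}{r}\qquad(i\geq1),$$
so that $b_i=0$ for $i>e$.

\begin{corollary}[{\cite[Corollary 1.2]{CK20}}]\label{cor}
In Theorem \ref{main}, choose coordinates with $R_{r+1}\subset(x_e,\ldots,x_{n+e})R$. Then these conditions are equivalent:
\begin{enumerate}[(a)]
\item $\deg(X)=\binom{e+r}{r}$;
\item the degree reverse lexicographic initial ideal of $I_X$ is $(x_0,\ldots,x_{e-1})^{r+1}$;
\item the non-zero Betti numbers of $R$ are $\beta_{0,0}=1$ and $\beta_{i,r}=b_i$ for $1\leq i\leq e$.
\end{enumerate}
\end{corollary}

Next come the subschemes of \emph{almost maximal degree}, that is, of degree $\binom{e+r}{r}-1$. Rows and columns omitted from a Betti table are zero.

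\begin{theorem}[{\cite[Theorem 1.3]{CK20}}]\label{acm}
If $X$ is arithmetically Cohen-Macaulay of almost maximal degree, then $R$ has the Betti table
$$\begin{array}{c|ccccc}
&0&1&2&\cdots&e\\ \hline
0&1&\z&\z&\cdots&\z\\
r-1&\z&1&\z&\cdots&\z\\
r&\z&\beta_{1,r}&\beta_{2,r}&\cdots&\beta_{e,r}
\end{array}
\qquad\text{with }\ \beta_{i,r}=b_i-\binom ei.$$
\end{theorem}

The remaining case was treated in \cite{CK20} for reduced and irreducible $X$, and the tables were extended in \cite{CK19} to subschemes with $\depth(R)=n$. We assume that $X$ is \emph{unmixed}, meaning that all associated primes of $I_X$ have height $e$. Every variety is unmixed.

\begin{theorem}[{cf. \cite[Theorems 1.4 and 5.1]{CK20}}]\label{nonacm}
Suppose that $X$ is unmixed, of almost maximal degree, and not arithmetically Cohen-Macaulay. Then $\depth(R)=n$, $\reg(R)\geq r$, and the Betti table of $R$ is as follows, the formulas being valid for $1\leq i\leq e+1$.
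\begin{enumerate}[(a)]
\item For $\reg(R)=r$:
$$\begin{array}{c|ccccc}
&0&1&\cdots&e&e+1\\ \hline
0&1&\z&\cdots&\z&\z\\
r&\z&\beta_{1,r}&\cdots&\beta_{e,r}&1
\end{array}$$
with $\beta_{i,r}=b_i+\binom e{i-1}$.
\item For $\reg(R)=r+1$:
$$\begin{array}{c|ccccc}
&0&1&\cdots&e&e+1\\ \hline
0&1&\z&\cdots&\z&\z\\
r&\z&\beta_{1,r}&\cdots&\beta_{e,r}&\z\\
r+1&\z&\beta_{1,r+1}&\cdots&\beta_{e,r+1}&1
\end{array}$$
with $\beta_{i,r}-\beta_{i-1,r+1}=b_i-\binom e{i-2}$.
\item For $\reg(R)>r+1$:
$$\begin{array}{c|ccccc}
&0&1&\cdots&e&e+1\\ \hline
0&1&\z&\cdots&\z&\z\\
r&\z&b_1&\cdots&b_e&\z\\
\reg(R)&\z&\binom e0&\cdots&\binom e{e-1}&\binom ee
\end{array}$$
that is, $\beta_{i,r}=b_i$ and $\beta_{i,\reg(R)}=\binom e{i-1}$.
\end{enumerate}
\end{theorem}

In \cite{CK20} these tables are obtained from the resolutions of initial ideals, the cancellation principle, graded mapping cones and a binomial identity. Here each of the last two theorems comes from a single computation of Koszul homology.

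The paper is arranged as follows. Section 2 fixes the notation and recalls, with proofs, the textbook facts we use. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, Theorem \ref{acm} in Section 4, and Theorem \ref{nonacm} in Section 5.

\section{Preliminaries}

\subsection{Reduction number and Noether normalization}

Take $n+1$ linear forms as in the definition of $r$. They form a system of parameters of $R$, so they are linearly independent and we may assume that they are $\by=x_e,\ldots,x_{n+e}$. Write $\bx=x_0,\ldots,x_{e-1}$ for the other variables. The following notation is kept throughout:
$$S=k[\by],\qquad T=S_0/(\by)=k[\bx],\qquad A=R/(\by)R,\qquad B=T/(\bx)^{r+1},\qquad N=\dim_kB=\binom{e+r}{r}.$$
By the choice of $\by$ we have $A_j=0$ for $j>r$, so $A$ is a quotient of $B$. By the graded Nakayama lemma, the $N$ monomials $\bx^\alpha$ with $|\alpha|\leq r$ generate $R$ over $S$. In other words, there is an exact sequence of graded $S$-modules
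\begin{equation}\label{basic}
0\longrightarrow K\longrightarrow F\longrightarrow R\longrightarrow0,\qquad
F=\bigoplus_{|\alpha|\leq r}S\,\bx^\alpha\subset S_0,\quad K=I_X\cap F.
\end{equation}

\begin{lemma}\label{rank}
We have $\deg(X)=\rank_SR$. The ring $R$ is Cohen-Macaulay if and only if it is free over $S$, and then $\deg(X)=\dim_kA$.
\end{lemma}
\begin{proof}
A maximal $S$-linearly independent set of homogeneous elements of $R$ spans a free submodule with torsion quotient. Each free summand contributes $1/n!$ to the coefficient of $t^n$ in the Hilbert polynomial of $R$, and the quotient contributes nothing. This gives the first assertion.

The ring $R$ is Cohen-Macaulay if and only if the system of parameters $\by$ is a regular sequence. This is equivalent to the vanishing of $H_1(\by;R)=\Tor_1^S(R,k)$, hence to freeness. If $R$ is free, its rank is $\dim_kR/(\by)R$.
\end{proof}

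\subsection{Koszul homology and Betti tables}

For a finitely generated graded module $M$ over a polynomial ring $P$, let $\beta^P_{i,j}(M)=\dim_k\Tor_i^P(M,k)_{i+j}$. The regularity of $M$ is the largest $j$ for which one of these numbers is non-zero. A graded quotient ring of $P$ has an \emph{$(r+1)$-linear resolution} if its Betti numbers vanish for $i\geq1$ and $j\neq r$. With $V=T_1$, the spaces $\Tor^T_i(M,k)$ are the homology of the Koszul complex $(\bigwedge^\bullet V\otimes_kM,\partial)$.

\begin{lemma}\label{betti}\leavevmode
\begin{enumerate}[(a)]
\item If a homogeneous ideal $I\subset P$ is zero in degrees $\leq r$, then $\beta^P_{i,j}(P/I)=0$ for $i\geq1$ and $j<r$.
\item If $M$ is a graded $T$-module with $M_j=0$, then $\beta^T_{i,j}(M)=0$ for all $i$.
\item If $R$ is free over $S$, then $\beta_{i,j}=\beta^T_{i,j}(A)$ for all $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
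(a) The least degree of a generator increases at every step of a minimal resolution.

(b) The space $\Tor_i^T(M,k)_{i+j}$ is a subquotient of $\bigwedge^iV\otimes M_j$.

(c) As $\by$ is regular on $R$, the minimal resolution of $R$ over $S_0$ remains exact modulo $\by$.
\end{proof}

\section{The degree bound and the subschemes of maximal degree}

We begin with the main theorem and then compute the Betti numbers in the extremal case.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Taking ranks in \eqref{basic} gives
\begin{equation}\label{defect}
\deg(X)=N-\rank_SK\leq N.
\end{equation}

Suppose $\deg(X)=N$. Then $K$ is a submodule of rank zero of a free module, so $K=0$. Hence $R\simeq F$ is free over $S$, and so is Cohen-Macaulay. Every form of degree at most $r$ belongs to $F$, so $I_X\cap F=0$ shows that $I_X$ is zero in those degrees. Thus $\beta_{i,j}=0$ for $i\geq1$ and $j<r$, by Lemma \ref{betti}(a). For $j>r$ we have $A_j=0$, and so $\beta_{i,j}=0$ by Lemma \ref{betti}(b),(c). The resolution is therefore $(r+1)$-linear.

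Conversely, suppose that $R$ is Cohen-Macaulay with an $(r+1)$-linear resolution. Then $I_X$ is zero in degrees $\leq r$, so $A=B$. Lemma \ref{rank} gives $\deg(X)=\dim_kB=N$.
\end{proof}

The Betti numbers of $B$ are well known (see \cite[Proposition 1.7]{EG84}). For completeness we derive them from the Hilbert series, in the spirit of Herzog-K\"uhl \cite{HK84}.

\begin{lemma}\label{power}
For $i\geq1$ we have $\Tor_i^T(B,k)\simeq k(-i-r)^{b_i}$.
\end{lemma}
\begin{proof}
By Lemma \ref{betti}(a),(b), this space is concentrated in degree $i+r$. Call its dimension $c_i$; it is zero for $i>e$. The Hilbert series $h(t)$ of $B$ is a polynomial with $h(1)=N$, and
$$Q(t):=1+\sum_{i=1}^e(-1)^ic_it^{i+r}=(1-t)^eh(t).$$
The derivative $Q'$ has degree at most $e+r-1$ and is divisible by both $t^r$ and $(1-t)^{e-1}$. So it is a constant multiple of their product. Dividing by $(1-t)^{e-1}$ and putting $t=1$, we find $Q'=-eNt^r(1-t)^{e-1}$. Therefore $c_i=\frac{eN}{i+r}\binom{e-1}{i-1}=b_i$.
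\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Under (a), we have seen that $R$ is free over $S$ and $A=B$, so (c) follows from Lemmas \ref{betti}(c) and \ref{power}. Under (c), the resolution is $(r+1)$-linear of length $e$. Then $R$ is Cohen-Macaulay by the Auslander-Buchsbaum formula, and Theorem \ref{main} gives (a).

By \eqref{basic}, each monomial $\bx^\alpha$ of degree $r+1$ is congruent modulo $I_X$ to an element of $F_{r+1}$. All monomials in $F_{r+1}$ involve a variable from $\by$, so they are smaller than $\bx^\alpha$. Hence $(\bx)^{r+1}\subset\ini(I_X)$. The quotients of $S_0$ by these two ideals have the Hilbert functions of $F$ and of $R$. So (b) is equivalent to $K=0$, and thus to (a).
\end{proof}

\section{Almost maximal degree: the arithmetically Cohen-Macaulay case}

In this case $A$ is the quotient of $B$ by one form, and we compare the two Koszul complexes.

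\begin{proof}[\bf Proof of Theorem \ref{acm}]
By Lemmas \ref{rank} and \ref{betti}(c), the $T$-module $A$ has length $N-1$ and has the Betti numbers of $R$. The kernel of $B\to A$ is thus spanned over $k$ by a form $g$. Its degree is $r$, since otherwise $x_0g$ would be a non-zero element of the kernel in another degree. We get an exact sequence
$$0\longrightarrow k(-r)\stackrel{g}{\longrightarrow}B\longrightarrow A\longrightarrow0.$$

We claim that the induced map
$$\varphi_i:\Tor_i^T(k(-r),k)=\textstyle\bigwedge^iV\otimes g\longrightarrow\Tor_i^T(B,k)$$
is injective for $i\geq1$. Suppose $\omega\otimes g=\partial\eta$ with $\eta\in\bigwedge^{i+1}V\otimes B_{r-1}$. Since $B$ and $T$ agree in degrees $\leq r$, the same equation holds in the Koszul complex of $T$. There it gives $g\,\partial(\omega\otimes1)=\partial^2\eta=0$, so $\omega\otimes1$ is a cycle. That complex is exact at $i\geq1$ and its boundaries have coefficients in $(\bx)$. Hence $\omega=0$, as claimed.

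The map $\varphi_0:k(-r)\to k$ is zero. By the long exact sequence, $\Tor_i^T(A,k)$ is therefore the cokernel of $\varphi_i$, with one extra summand $k(-r)$ when $i=1$. The extra summand gives $\beta_{1,r-1}=1$. For $i\geq1$, Lemma \ref{power} shows that the cokernel lies in degree $i+r$ and has dimension $b_i-\binom ei$.
\end{proof}

\section{Almost maximal degree: the non-arithmetically Cohen-Macaulay case}

By \eqref{defect}, almost maximal degree means that $K$ has rank one. We first show that $K$ is then free. The use of unique factorization here is taken from Step 3 of the proof of \cite[Theorem 5.1]{CK20}, where it is applied to elements of a Gr\"obner basis.

\begin{proposition}\label{cyclic}
Under the hypotheses of Theorem \ref{nonacm}, $K=Sf$ for a form $f\in(\by)F$ of degree $d\geq r+1$. Consequently
$$0\longrightarrow S(-d)\longrightarrow F\longrightarrow R\longrightarrow0$$
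is the minimal free resolution of $R$ over $S$, and $\depth(R)=n$.
\end{proposition}
\begin{proof}
If $\mathfrak p$ is an associated prime of $I_X$, then $S_0/\mathfrak p$ has dimension $n+1$ and is finite over $S/(\mathfrak p\cap S)$, so $\mathfrak p\cap S=0$. Thus $R$ is torsion-free over $S$.

Let $f=\sum f_\alpha\bx^\alpha$, with $f_\alpha\in S$, be a non-zero form of least degree $d$ in $K$. If $c\in S$ divides all $f_\alpha$, then $c$ is homogeneous and $f/c\in K$ by torsion-freeness, so $c$ is a constant. As $K$ has rank one, every non-zero $g\in K$ satisfies $ag=bf$ for some coprime $a,b\in S$. Then $a$ divides all $f_\alpha$, so it is a constant and $g\in Sf$. Hence $K=Sf$.

No $f_\alpha$ is a non-zero constant, for otherwise $R=F/Sf$ would be free, hence Cohen-Macaulay. So $f\in(\by)F$. If $d\leq r$, then $f$ involves only monomials $\bx^\alpha$ with $|\alpha|<r$. This gives $x_0f\in I_X\cap F=Sf$, which is impossible as $x_0\notin S$. Therefore $d\geq r+1$. The depth is given by the Auslander-Buchsbaum formula over $S$.
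\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nonacm}]
Proposition \ref{cyclic} gives the depth, and it determines the graded $T$-modules $H_q=H_q(\by;R)=\Tor_q^S(R,k)$. The module $H_0=A$ has length $N$, so it equals $B$. The module $H_1$ has length one and lies in degree $d$, so it is $k(-d)$. The others vanish.

The Koszul complex of $R$ on all the variables is the total complex of the double complex formed from $\bx$ and $\by$. Its spectral sequence (see \cite[Section 5.6]{W94}) preserves degrees and reads
$$E^2_{p,q}=\Tor_p^T(H_q,k)\ \Longrightarrow\ \Tor^{S_0}_{p+q}(R,k).$$
It has two rows. By Lemma \ref{power}, the terms other than $E^2_{0,0}=k$ are
$$E^2_{i,0}=k(-i-r)^{b_i},\qquad E^2_{i-1,1}=k(-i-d+1)^{\binom e{i-1}}\qquad(i\geq1).$$
The only differentials that can be non-zero are $E^2_{i,0}\to E^2_{i-2,1}$. Let $\rho_i$ be the rank of this map. Its source lies in degree $i+r$ and its target in degree $i+d-2$, so
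$$\rho_i=0\quad\text{unless}\quad d=r+2\ \text{ and }\ 2\leq i\leq e.$$
For all $i\geq1$ we obtain
\begin{equation}\label{tor}
\Tor_i^{S_0}(R,k)\simeq k(-i-r)^{\,b_i-\rho_i}\oplus k(-i-d+1)^{\binom e{i-1}-\rho_{i+1}}.
\end{equation}
The two summands lie in rows $r$ and $d-1\geq r$ of the Betti table. Both vanish for $i>e+1$, and column $e+1$ consists of a single $1$, in row $d-1$. Hence $\reg(R)=d-1$.

If $d=r+1$ or $d>r+2$, all $\rho_i$ vanish and \eqref{tor} is table (a) or (c), respectively. If $d=r+2$, then $\beta_{i,r}=b_i-\rho_i$ and $\beta_{i-1,r+1}=\binom e{i-2}-\rho_i$ for $i\geq1$. Subtracting gives (b).
\end{proof}

We close with two unmixed subschemes which are not varieties, and with an example showing that unmixedness cannot be dropped.

\begin{example}
Let $n=1$, $e=2$ and $r=1$, so that $N=3$ and $(b_1,b_2)=(3,2)$.

For the skew lines $V(x_0,x_1)\cup V(x_0-x_2,x_1-x_3)$, the module $K$ is generated by $x_0x_3-x_1x_2$. Here $d=2$, and table (a) gives the Betti numbers $4,4,1$.

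For Ulrich's double line \cite[Example 3.4]{CK20} we have $I_X=(x_0,x_1)^2+(f)$, with $f=x_0x_2^t+x_1x_3^t$. Then $K=Sf$, and $R=F/Sf$ is torsion-free over $S$, so $X$ is unmixed. For $t\geq3$, table (c) gives $3,2$ in row $1$ and $1,2,1$ in row $t$.
\end{example}

\begin{example}
This is a saturated variant of the last example in \cite{CK20}. Let $2\leq s\leq n$ and
$$I_X=(\bx)^{r+1}+x_0^r\,(x_e,\ldots,x_{e+s-1}).$$
As an $S$-module, $R$ is the direct sum of a free module of rank $N-1$ and a shift of $S/(x_e,\ldots,x_{e+s-1})$. Thus $X$ has almost maximal degree, while $\depth(R)=n+1-s<n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK15} J. Ahn and S. Kwak, \emph{On syzygies, degree, and geometric properties of projective schemes with property $\mathbf N_{3,p}$}, J. Pure Appl. Algebra \textbf{219} (2015), 2724--2739.

\bibitem{BG01} I. Bermejo and P. Gimenez, \emph{Computing the Castelnuovo-Mumford regularity of some subschemes of $\bP^n_K$ using quotients of monomial ideals}, J. Pure Appl. Algebra \textbf{164} (2001), 23--33.

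\bibitem{CK20} D. T. Cuong and S. Kwak, \emph{The reduction number and degree bound of projective subschemes}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1153--1180; arXiv:1811.08386.

\bibitem{CK19} D. T. Cuong and S. Kwak, \emph{Componentwise linearity of projective varieties with almost maximal degree}, arXiv:1905.04826.

\bibitem{EG84} D. Eisenbud and S. Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem{HK84} J. Herzog and M. K\"uhl, \emph{On the Betti numbers of finite pure and linear resolutions}, Comm. Algebra \textbf{12} (1984), 1627--1646.

\bibitem{HW} C. Huneke and K.-i. Watanabe, \emph{Upper bound of multiplicity of F-rational rings and F-pure rings}, arXiv:1310.0584.

\bibitem{T87} N. V. Trung, \emph{Reduction exponent and degree bound for the defining equations of graded rings}, Proc. Amer. Math. Soc. \textbf{101} (1987), 229--236.

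\bibitem{W94} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, Cambridge, 1994.

\end{thebibliography}

\end{document}
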